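\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem 2.1}
\newtheorem*{theoremB}{Theorem 6.1}
\newtheorem*{remark}{Remark}

\title{Hamiltonian Flows All of Whose Orbits Are Closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the periodic orbit conjecture for Hamiltonian flows. On a single compact regular energy level it is false: there is a real-analytic magnetic flow with three degrees of freedom whose orbits on one level are all closed and have unbounded period. On a band of compact regular levels it is true: if all orbits are closed, then a function of the Hamiltonian generates an $S^1$-action. As an application, we prove the conjecture for symplectic vector fields on closed manifolds.
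\end{abstract}

\section{Introduction}

The periodic orbit conjecture asserts that if all orbits of a non-singular flow on a compact manifold are closed, then their periods are bounded. Epstein \cite{Epstein} proved it in dimension $3$. It fails in dimension $5$ by the examples of Sullivan and Thurston \cite{Sullivan}, and in dimension $4$ by that of Epstein and Vogt \cite{EV}. Wadsley \cite{Wadsley} proved it for flows whose orbits are geodesics of a Riemannian metric. See \cite{EMS} and Appendix A of \cite{Besse} for the general theory.

One is thus led to ask which geometric structures make the conjecture true. Wadsley's Theorem covers Reeb flows, hence energy levels of contact type (see also \cite{Miyanishi}), and more generally stable energy levels. Cardona \cite{Cardona} proved the conjecture for steady Euler flows. An invariant volume is not enough, as Thurston's flow has one. Hamiltonian flows lie between Reeb flows and volume preserving flows, and for them the question has two forms: one may assume the orbits to be closed on one compact energy level, or on a whole band of such levels. The classical period--energy theorem \cite{Gordon} does not answer either form, since it assumes that the period varies regularly. To our knowledge both were open. We show that they have opposite answers.

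Our starting point is the work of Mounoud and Suhr \cite{MS}. They showed that Wadsley's obstruction persists in any signature as long as the leaves are not lightlike, and that it disappears for lightlike leaves: Thurston's flow is a lightlike geodesic foliation. We apply this idea to the entire lightlike geodesic flow of a Lorentzian manifold. That flow is Hamiltonian, but its energy level is a non-compact cone. A timelike Killing field reduces the cone to a compact level, and we obtain:

\begin{theorem}\label{counter}
For every odd $n\geq 3$ there are a closed real-analytic Riemannian $n$-manifold $N$ and a real-analytic $1$-form $\alpha$ on $N$ such that all orbits of the Hamiltonian
$$H\colon T^*N\to\R,\qquad H(q,p)=\tfrac12|p-\alpha_q|^2,$$
on the compact regular level $H=\frac12$ are closed, and their least periods are unbounded. Moreover, for every $n\geq3$, some closed K\"ahler manifold of real dimension $2n$ carries a smooth Hamiltonian having a connected regular level with the same property.
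\end{theorem}

By Epstein's Theorem the bound $n\geq 3$ is optimal. The manifold $N$ is a Heisenberg nilmanifold, and $\frac12$ is the Ma\~n\'e critical value. The equations of this magnetic flow have been integrated before, see \cite{CFP,EGM}. What we add is the observation that on the critical level a single lattice closes all the orbits at once.

Our main result says that this cannot happen on a band of levels.

\begin{theoremA}
Let $(W,\omega)$ be a connected symplectic manifold and let $H\colon W\to I$ be a proper submersion onto an open interval. If all orbits of $H$ are closed, then the flow on each level $H^{-1}(h)$ is periodic, and its least period $T(h)$ is a smooth function of $h$. In particular, if $A'=T$, then $A\circ H$ generates an action of $\R/\Z$ with the same orbits as $H$.
\end{theoremA}

No assumption of stability or of exactness is made. It is even enough that the orbits be closed on a level and on one side of it (Corollary \ref{oneside}). Properness cannot be dropped (Proposition \ref{nonproper}).

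The proof confronts two estimates. If $T$ blows up at an energy $e$, then the return maps force $T(h)\geq c/|h-e|$. On the other hand, Wadsley's invariant $1$-form and the argument of Duistermaat and Heckman \cite{DH} show that $T$ is integrable, because the band has finite volume. To reduce to this situation we use Baire's Theorem in the manner of Montgomery \cite{Montgomery} and Epstein \cite{Epstein}.

Finally, we obtain the conjecture in its original form for symplectic flows.

\begin{theoremB}
Let $X$ be a nowhere vanishing symplectic vector field on a closed connected symplectic manifold. If all orbits of $X$ are closed, then their least periods are bounded, and they are the orbits of a symplectic $S^1$-action.
\end{theoremB}

\subsection*{Notation}
Manifolds and maps are $C^\infty$, and $\dim W=2n$. The Hamiltonian vector field $X$ of $H$ is given by $i_X\omega=-dH$, and $\phi_t$ is the flow of $X$. A \emph{period} of a point $z$ is any $t>0$ with $\phi_t(z)=z$, and $\per(z)$ is the least one. A \emph{period of a set} is a common period of its points.

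\section{Wadsley's Theorem for Hamiltonian Flows}\label{secW}

\begin{theorem}\label{band}
Let $(W,\omega)$ be a connected symplectic manifold and let $H\colon W\to I$ be a proper submersion onto an open interval. If all orbits of $H$ are closed, then the flow on each level $H^{-1}(h)$ is periodic, and its least period $T(h)$ is a smooth function of $h$. In particular, if $A'=T$, then $A\circ H$ generates an action of $\R/\Z$ with the same orbits as $H$.
\end{theorem}

The first half of the proof is local, and we will use it again in Section \ref{secclosed}. So, up to and including Proposition \ref{saturated}, $X$ is any complete and nowhere vanishing symplectic vector field on $W$. The $1$-form $\beta=-i_X\omega$ is closed and nowhere zero. We call the leaves of $\ker\beta$ \emph{levels}, and we give them their leaf topology. They are invariant under the flow.

Near any point there are coordinates $(t,h,y)\in\R\times\R\times\R^{2n-2}$ with $X=\partial_t$ and $\beta=dh$. A \emph{box} is a product of two intervals and a ball in such coordinates, and its \emph{plaques} are the sets $P_h$ on which $h$ is constant. Looking at a box, we see that periods are locally bounded from below. Hence $\per$ is lower semicontinuous on the set of periodic points, and the sets $\{\per\leq C\}$ are closed in $W$.

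Let $T$ be a period of $w$. By the implicit function theorem, each $z$ near $w$ has a unique time $\tau(z)$ near $T$ at which the $t$-coordinates of $\phi_{\tau(z)}(z)$ and $z$ agree, and $\tau$ is smooth. We call $Q(z)=\phi_{\tau(z)}(z)$ the \emph{return map} of $(w,T)$, and the \emph{first return map} if $T=\per(w)$. A point $z$ near $w$ has a period near $T$ if and only if $Q(z)=z$, and this period is then $\tau(z)$. We have
\begin{equation}\label{pullback}
Q^*\beta=\beta,\qquad Q^*\omega=\omega-d\tau\wedge\beta .
\end{equation}
In particular $Q(t,h,y)=(t,h,Q_h(y))$. The derivative $dQ_h$ at $w$ is the \emph{linear return map} of $(w,T)$. It is the symplectic map induced by $d\phi_T$ on $\ker\beta_w/\R X_w$. Note that it is the identity if $T$ is a period of an open subset of the level of $w$ which has $w$ in its closure.

We begin with a discrete form of Yorke's estimate \cite{Yorke}.

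\begin{lemma}\label{yorke}
Let $B\subset\R^d$ be convex and let $q\colon B\to\R^d$ be a $C^1$ map with $\|dq-\id\|\leq 1/j$. If $y,q(y),\dots,q^{j-1}(y)$ lie in $B$ and $q^j(y)=y$, then $q(y)=y$.
\end{lemma}

\begin{proof}
Put $v_i=q^{i+1}(y)-q^i(y)$ for $0\leq i<j$, and let $v_k$ have the largest norm. As $q-\id$ is $\frac1j$-Lipschitz, $|v_{i+1}-v_i|\leq|v_k|/j$. So $|v_k-v_i|\leq\frac{j-1}{j}|v_k|$ for all $i$. Since $\sum v_i=0$, averaging over $i$ gives $|v_k|\leq\frac{j-1}{j}|v_k|$, whence $v_k=0$.
\end{proof}

\begin{lemma}\label{divide}
Suppose that the linear return map of $(w,T)$ is the identity, and let $j\geq1$ be an integer. If $z$ is close enough to $w$ and has a period $T'$ close enough to $jT$, then $T'/j$ is a period of $z$.
\end{lemma}

\begin{proof}
Let $Q$ be the return map of $(w,T)$. Then $Q^j$ is the return map of $(w,jT)$, so $Q^j(z)=z$ and $T'=\sum_{i=0}^{j-1}\tau(Q^i(z))$. On a small box around $w$ we have $\|dQ_h-\id\|\leq1/j$, and this box contains the points $Q^i(z)$ if $z$ is close to $w$. Lemma \ref{yorke} gives $Q(z)=z$, and thus $T'=j\tau(z)$.
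\end{proof}

\begin{lemma}\label{baire}
Every non-empty closed set $K\subset W$ of periodic points contains a point $w$ whose first return map fixes all points of $K$ near $w$.
\end{lemma}

\begin{proof}
A real-valued lower semicontinuous function on a Baire space is continuous at a dense set of points. Take for $w$ a point of continuity of $\per|_K$.
\end{proof}

In the next two statements all orbits are assumed to be closed, and $U$ denotes the open set of points near which $\per$ is bounded. It contains the points of continuity of $\per$, so it is dense. The first part of the following lemma is the period--energy theorem of \cite{Gordon}.

\begin{lemma}\label{good}
\begin{itemize}
\item[(1)] Every $w\in U$ lies in a box on which there is a smooth function $\tau$, depending only on $h$, such that $\tau(z)$ is a period of $z$.
\item[(2)] Let $V\subset U$ be a connected open subset of a level. Then $V$ has a period. More precisely, every period of a non-empty open subset of $V$ is a period of $V$.
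\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose an integer $k$ with $\per\leq k\per(w)$ near $w$, and put $T=k!\per(w)$. If $z_i\to w$, then along a subsequence $\per(z_i)\to a\per(w)$ for an integer $1\leq a\leq k$. The periods $(k!/a)\per(z_i)$ then tend to $T$. So the return map of $(w,T)$ is the identity near $w$. By \eqref{pullback}, its return time satisfies $d\tau\wedge dh=0$.

(2) By (1), every point of $V$ has a neighborhood in $V$ which has a period. Let $T$ be a period of a non-empty open subset of $V$, and let $V_T$ be the interior in $V$ of the set of fixed points of $\phi_T$. Let $w\in V$ be in the closure of $V_T$. Then $T$ is a period of $w$, and the linear return map of $(w,T)$ is the identity. Let $T'$ be a period of a neighborhood of $w$ in $V$. Both $T$ and $T'$ are multiples of $\per(w)$, so some $jT$ is a multiple of $T'$. By Lemma \ref{divide}, $w\in V_T$. Hence $V_T=V$.
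\end{proof}

\begin{proposition}\label{saturated}
The set $U$ is a union of levels.
\end{proposition}

\begin{proof}
Let $K$ be the set of points $z\notin U$ which lie in the closure of $U\cap L$ in $L$, where $L$ is the level of $z$. We have to show that $K$ is empty. Suppose it is not. By Lemma \ref{baire}, applied to $\overline K$, there is a box $O$ meeting $K$ on which a return map $Q$ is defined, has return time $\tau\leq C_1$, and fixes every point of $K\cap O$.

Choose $w\in K\cap O$. Its plaque $P_{h_0}$ meets $U$. By Lemma \ref{good}(1), there are $\delta>0$ and $C_2$ such that for $|h-h_0|<\delta$ the plaque $P_h$ has a non-empty open subset $V_h$ with a period $\leq C_2$. Fix such an $h$ and let $V$ be a component of $U\cap P_h$. We claim that $\per\leq\max(C_1,C_2)$ on $V$.

The boundary $\partial V$ of $V$ in $P_h$ is contained in $K$, so $Q$ fixes it pointwise. Let $T_V$ be a period of $V$ and let $z\in\partial V$. Then $T_V$ and $\tau(z)$ are both periods of $z$, so $j\tau(z)$ is a period of $V$ for some integer $j\geq 1$. It follows that the linear return map $S_z$ of $(z,\tau(z))$ satisfies $S_z^j=\id$. There are two cases.

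Suppose first that $S_z=\id$ for some $z\in\partial V$. By Lemma \ref{divide}, $\tau(z)$ is a period of the points of $V$ near $z$. By Lemma \ref{good}(2) it is a period of $V$, and it is at most $C_1$.

Suppose now that $S_z\neq\id$ for every $z\in\partial V$. As $S_z$ has finite order, the kernel and the image of $S_z-\id$ are complementary. As $S_z$ is symplectic, each is the symplectic orthogonal of the other. So the image is a non-zero symplectic subspace, and $S_z-\id$ has rank at least $2$. Therefore, near $z$, the fixed points of $Q$ in $P_h$ lie in a submanifold of codimension $2$. Thus the closed set $\partial V$, which may be empty, is locally contained in submanifolds of codimension $2$, and $P_h\setminus\partial V$ is connected and dense in $P_h$. Since $V$ is open and closed in this set, it is equal to it. So $V$ meets $V_h$, and by Lemma \ref{good}(2) it has a period $\leq C_2$.

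This proves the claim. Hence $\per\leq\max(C_1,C_2)$ on $U\cap O\cap\{|h-h_0|<\delta\}$. As $U$ is dense and $\per$ is lower semicontinuous, the same bound holds on a whole neighborhood of $w$. So $w\in U$, which contradicts $w\in K$.
\end{proof}

From now on $X$ is the Hamiltonian vector field of a proper submersion $H\colon W\to I$, with $W$ connected. By Ehresmann's Theorem the levels are the compact connected manifolds $\Sigma_h=H^{-1}(h)$. We say that an open set $J\subset I$ is \emph{periodic} if each $\Sigma_h$, $h\in J$, has a period, and if its least period $T(h)$ is smooth on $J$. Whenever $\Sigma_h$ has a least period $T(h)$, the circle $\R/T(h)\Z$ acts effectively on this connected manifold. So the points with $\per=T(h)$ are dense in $\Sigma_h$.

The next lemma is the only place where the compactness of the levels is essential. Its proof is the argument of \cite{DH}.

\begin{lemma}\label{integrable}
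Let $J$ be a periodic interval and let $e\in I$ be an endpoint of $J$. Then $T$ is integrable near $e$.
\end{lemma}

\begin{proof}
Let $A$ be a primitive of $T$ on $J$. On $H^{-1}(J)$, the vector field $Y=T(H)X$ generates an action of $\R/\Z$, and $i_Y\omega=-d\mu$ with $\mu=A\circ H$. By averaging we find an invariant $1$-form $\theta$ with $\theta(Y)=1$, and then $i_Yd\theta=0$. The closed form $\omega_0=\omega-d(\mu\theta)$ satisfies $i_Y\omega_0=0$. For $0\leq k\leq n-1$ put
$$\eta_k=\theta\wedge\omega_0^{\,n-1-k}\wedge(d\theta)^k .$$
The form $d\eta_k$ has top degree and is annihilated by $i_Y$, so it vanishes. By Stokes' Theorem, the integral $c_k$ of $\eta_k$ over the level $\mu=a$ does not depend on $a$. On this level $\omega=\omega_0+a\,d\theta$, so
$$\int_{\mu=a}\theta\wedge\omega^{n-1}=\sum_{k=0}^{n-1}\binom{n-1}{k}c_k\,a^k$$
is a polynomial in $a$. Moreover $\omega^n=n\,d\mu\wedge\theta\wedge\omega^{n-1}$, as one checks by applying $i_Y$ to both sides. Hence there is a polynomial $p$ such that, for $h_1<h_2$ in $J$,
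$$\int_{H^{-1}([h_1,h_2])}\omega^n=p(A(h_2))-p(A(h_1)).$$
The left hand side is positive, so $p$ is not constant. As $H$ is proper, the left hand side stays bounded when $h_1$ or $h_2$ tends to $e$. Therefore $A$ is bounded near $e$.
\end{proof}

\begin{proposition}\label{bounded}
Let $J\subset I$ be a periodic open set. Let $E$ be a non-empty closed subset of $I$ which is disjoint from $J$ and contains the boundary of $J$ in $I$. If all orbits in $H^{-1}(E)$ are closed, then $T$ is bounded on the intersection of $J$ with a neighborhood of some point of $E$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{baire} to $H^{-1}(E)$. We get a point $w$ with first return map $Q$, and we put $e_0=H(w)$ and $T_0=\per(w)$. Choose coordinates with $h=H$ and $w=(0,e_0,0)$, and let
$$D=\{t=0,\ |h-e_0|\leq\varepsilon,\ |y|\leq\varepsilon\}.$$
If $\varepsilon\leq1$ is small, then $Q$ is defined near $D$ and fixes $D\cap H^{-1}(E)$, and $T_0/2\leq\tau\leq2T_0$ on $D$. Since $T_0$ is the least period of $w$, we may also assume that the orbit of a point $z\in D$ does not meet $D$ at any time strictly between $0$ and $\tau(z)$.

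Let $d(h)$ be the distance from $h$ to $E$. We have $Q_e=\id$ for $e\in E$ with $|e-e_0|\leq\varepsilon$. By the mean value theorem there is $C>0$ such that
\begin{equation}\label{close}
|Q_h(y)-y|\leq C\,d(h),\qquad\|dQ_h(y)-\id\|\leq C\,d(h)
\end{equation}
whenever $|h-e_0|\leq\varepsilon/2$ and $|y|\leq\varepsilon$. Put $c=\varepsilon T_0/(6C)$. We claim that for $h\in J$ with $|h-e_0|\leq\varepsilon/2$,
\begin{equation}\label{alternative}
T(h)\leq2T_0\qquad\text{or}\qquad T(h)>c/d(h).
\end{equation}

Suppose that both inequalities fail, and let $m=\lceil2T(h)/T_0\rceil$. Then $m\leq3T(h)/T_0$, so $mC\,d(h)\leq\varepsilon/2\leq1$. Let $z=(0,h,y)$ with $|y|\leq\varepsilon/2$. By \eqref{close}, the points $Q^i(z)=\phi_{t_i}(z)$, $0\leq i\leq m$, lie in $D$. The times $t_i$ are the only times in $[0,t_m]$ at which the orbit of $z$ meets $D$, and $t_m\geq mT_0/2\geq T(h)$. Since $\phi_{T(h)}(z)=z$, we have $T(h)=t_j$ for some $1\leq j\leq m$. So $Q_h^j(y)=y$. By \eqref{close} and Lemma \ref{yorke}, $Q_h(y)=y$. Thus $\per\leq2T_0<T(h)$ on a non-empty open subset of $\Sigma_h$. This is impossible, and \eqref{alternative} is proved.

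Let $\varepsilon'=\min(\varepsilon/2,\,c/(4T_0))$ and let $J'$ be a component of $J\cap(e_0-\varepsilon',e_0+\varepsilon')$. On $J'$ the second inequality in \eqref{alternative} implies $T>4T_0$. As $T$ is continuous, one and the same inequality holds throughout $J'$. Since $e_0\notin J$, the interval $J'$ has an endpoint $e\in E$. The second inequality would give $T(h)>c/|h-e|$ on $J'$, which Lemma \ref{integrable} forbids. Hence $T\leq2T_0$ on every such $J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}]
By Proposition \ref{saturated}, $U=H^{-1}(J)$ for an open and dense set $J\subset I$. By Lemma \ref{good}(2), each $\Sigma_h$, $h\in J$, has a least period $T(h)$.

Let us check that $T$ is smooth near a given $h_0\in J$. Choose $w\in\Sigma_{h_0}$ with $\per(w)=T(h_0)$. Lemma \ref{good}(1) gives a smooth period function $\tau(h)$ near $w$, with $\tau(h_0)=jT(h_0)$ for some integer $j$. The linear return map of $(w,T(h_0))$ is the identity. By Lemma \ref{divide}, $\tau(h)/j$ is also a period function near $w$. By Lemma \ref{good}(2) it is a period of $\Sigma_h$, hence an integer multiple of $T(h)$. But $\per$ is lower semicontinuous at $w$, so $T(h)>\tau(h)/(2j)$ for $h$ near $h_0$. Therefore $T=\tau/j$ near $h_0$, and $J$ is periodic.

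Suppose that $E=I\setminus J$ is not empty. By Proposition \ref{bounded}, $T$ is bounded near some $e_0\in E$. As $J$ is dense, $\per$ is then bounded on a neighborhood of $\Sigma_{e_0}$. This means that $e_0\in J$, a contradiction. So $J=I$. The Hamiltonian vector field of $A\circ H$ is $T(H)X$, and its flow has period $1$.
\end{proof}

\begin{corollary}\label{oneside}
Let $H\colon W\to I$ be a proper submersion with $W$ connected, and let $[a,b)\subset I$ with $a<b$. If all orbits in $H^{-1}([a,b))$ are closed, then the flow on $\Sigma_a$ is periodic.
\end{corollary}

\begin{proof}
We may replace $I$ by $I\cap(-\infty,b)$. By Theorem \ref{band}, $J=(a,b)$ is periodic. By Proposition \ref{bounded} with $E=\{a\}$, the function $T$ is bounded near $a$. Any limit value of $T$ at $a$ is positive and is a period of $\Sigma_a$.
\end{proof}

\section{Heisenberg Flows}\label{secH}

Let $m\geq1$. The Heisenberg group is $G=\C^m\times\R$ with the product
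$$(w,z)(w',z')=\big(w+w',\,z+z'+\tfrac12\im(\bar w\cdot w')\big).$$
The set $\Gamma=\sqrt{2\pi}\,(\Z+i\Z)^m\times\pi\Z$ is a cocompact lattice, and we put $N=\Gamma\backslash G$. Write $w_k=x_k+iy_k$. The left invariant vector fields
$$X_k=\partial_{x_k}-\tfrac12y_k\partial_z,\qquad Y_k=\partial_{y_k}+\tfrac12x_k\partial_z,\qquad Z=\partial_z$$
and the left invariant form $\alpha=dz-\frac12\im(\bar w\cdot dw)$ descend to $N$. We identify $T^*N$ with $N\times\C^m\times\R$ by means of the functions
$$P_k=p(X_k)+i\,p(Y_k),\qquad s=p(Z),$$
and we set $\rho=\frac12|P|^2$.

For a Hamiltonian of the form $F(\rho,s)$, Hamilton's equations read
\begin{equation}\label{hamilton}
\dot w=F_\rho P,\qquad\dot z=F_s+\tfrac12\im(\bar w\cdot\dot w),\qquad\dot P=i\,sF_\rho P,\qquad\dot s=0 .
\end{equation}
So $\rho$, $s$ and $\nu=sF_\rho$ are constant along each orbit.

\begin{fact}\label{drift}
Consider an orbit in $T^*G$ with $\nu\neq0$. After the time $2\pi/|\nu|$, the functions $w$, $P$ and $s$ return to their initial values, and $z$ has increased by
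$$\Delta=\frac{2\pi}{|\nu|}\Big(F_s+\frac{\rho}{s}F_\rho\Big).$$
If $\rho\neq0$ and $\Delta\in\pi\Z$, then the projected orbit in $T^*N$ is closed, with least period $2\pi/|\nu|$.
\end{fact}

\begin{proof}
By \eqref{hamilton}, $P(t)=e^{i\nu t}P(0)$ and $w(t)=w_0+P(t)/(is)$ for a constant $w_0$. Therefore
$$\tfrac12\im(\bar w\cdot\dot w)=\tfrac12\im(\bar w_0\cdot\dot w)+\frac{\rho}{s}F_\rho .$$
The first term on the right has integral zero over a period of $w$, which gives $\Delta$. If $\Delta\in\pi\Z$, then the central element $(0,\Delta)$ belongs to $\Gamma$, and the orbit closes up in $T^*N$. As $P$ is a function on $T^*N$, it cannot close up earlier when $P\neq0$.
\end{proof}

We first use this to show that Theorem \ref{band} needs compact levels.

\begin{proposition}\label{nonproper}
The function $F=s/\rho$ is a submersion on $\{\rho>0\}\subset T^*N$. All its orbits are closed, but their least periods are not locally bounded.
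\end{proposition}

\begin{proof}
We have $F_s=1/\rho\neq0$ and $F_\rho=-s/\rho^2$. If $s\neq0$, then $\nu=-F^2$ and $\Delta=0$, so the orbit is closed with least period $2\pi/F^2$. If $s=0$, then only $z$ moves, and the orbit is closed with period $\pi\rho$.
\end{proof}

\begin{remark}
Let $m=1$, and write $P=e^{it}$ and $s=\tan u$ on the invariant hypersurface $|P|=1$. There the Hamiltonian vector field of $F$ is proportional to
$$\sin(2u)\,(\cos t\,X_1+\sin t\,Y_1)+2\sin^2u\,\partial_t-\cos^2u\,Z .$$
This is Thurston's vector field, in the form given in \cite[Section 3]{MS}. So Proposition \ref{nonproper} is only a symplectic version of Thurston's example, and we claim no novelty for it. We believe that non-compact Hamiltonian examples go back to Epstein, cf.\ \cite[Appendix A]{Besse}.
\end{remark}

\section{The Lightlike Construction}\label{secL}

On $N\times\R/2\pi\Z$, with last coordinate $v$, consider the Lorentzian metric
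$$g=|dw|^2+\alpha^2-(dv+\alpha)^2 .$$
The vector field $Z$ is lightlike and $g(Z,\cdot)=-dv$ is closed. As in \cite[Section 4]{MS}, this makes the orbits of $Z$ geodesics. The vector field $\partial_v$ is a timelike Killing field. With $\sigma=p(\partial_v)$, the geodesic flow is generated by the Hamiltonian
$$\rho+\tfrac12s^2-s\sigma .$$
The function $\sigma$ is a first integral. It does not vanish on a non-zero lightlike covector, so we may reparametrize every lightlike geodesic to have $\sigma=1$. Then $\dot v=-s$, and the other variables follow the flow of $F=\rho+\frac12s^2-s$ on the level
$$\Sigma=\{F=0\}=\{|P|^2+(s-1)^2=1\}\subset T^*N .$$
This level is compact, regular and connected, and $0\leq s\leq2$ on it.

\begin{fact}\label{periods}
All orbits of $F$ on $\Sigma$ are closed. The least period is $2\pi/s$ if $s>0$, and $\pi$ if $s=0$.
\end{fact}

\begin{proof}
If $0<s<2$, then $\nu=s$ and $\rho=s-\frac12s^2\neq0$. Thus
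$$\Delta=\frac{2\pi}{s}\Big(s-1+1-\frac s2\Big)=\pi,$$
and Fact \ref{drift} applies. If $s=0$ or $s=2$, then $P=0$, and \eqref{hamilton} reduces to $\dot z=s-1=\mp1$. These orbits have least period $\pi$.
\end{proof}

\begin{proposition}\label{lorentz}
All lightlike geodesics of the compact Lorentzian manifold $(N\times\R/2\pi\Z,g)$ are closed, and their lengths with respect to a Riemannian metric are unbounded.
\end{proposition}

\begin{proof}
During a least period of the corresponding orbit in $\Sigma$, the coordinate $v$ changes by $-2\pi$ if $s>0$, and by $0$ if $s=0$. So the geodesic closes up with the same least period. Its projection to $N$ has speed $1$ for the metric $|dw|^2+\alpha^2$. For $s>0$ this projection therefore has length $2\pi/s$.
\end{proof}

In particular, in dimension $4$ a metric with closed lightlike geodesics need not be Zollfrei, even up to finite covers; compare \cite[Section 6]{MS} for surfaces. Closely related quotients of the oscillator group, with closed lightlike geodesics, were studied in \cite{BOV}.

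\section{The Magnetic Construction}\label{secM}

The passage between stationary Lorentzian metrics and magnetic flows is classical. It was used in \cite{Suhr} to produce Zollfrei metrics. Here it gives the counterexample.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n=2m+1$ and give $N$ the real-analytic metric $|dw|^2+\alpha^2$. The dual norm is $|p|^2=|P|^2+s^2$, and the covector $\alpha$ has $(P,s)=(0,1)$. Hence
$$H=\tfrac12|p-\alpha|^2=\rho+\tfrac12(s-1)^2=F+\tfrac12 ,$$
and $\{H=\frac12\}=\Sigma$. The function $s$ takes every value in $[0,2]$ on $\Sigma$. So the first assertion is Fact \ref{periods}.

For the second assertion, note that the orbits on a regular level depend only on the hypersurface, and do not change if the symplectic form is multiplied by a constant. On a compact level, the property of having unbounded least periods depends only on the orbits. Take $m=1$. Then $N$ is an orientable circle bundle over the torus. By \cite{HM}, every orientable Seifert $3$-manifold is diffeomorphic to a component of the real locus of a smooth projective threefold $M$ defined over $\R$. Complex conjugation reverses the Fubini--Study form, so $N$ is a Lagrangian submanifold of $M(\C)$. By Weinstein's Theorem \cite{Weinstein}, a neighborhood of the zero section of $T^*N$ embeds symplectically into $M(\C)$. A fiberwise homothety moves the compact domain $\{F\leq0\}$ into this neighborhood. Its boundary becomes a regular level of a smooth function on $M(\C)$, with closed orbits of unbounded period. For $n>3$, we pull this function back to $M(\C)\times\C P^{n-3}$.
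\end{proof}

\begin{remark}
(i) The periods are locally unbounded exactly along $\{s=0\}\cap\Sigma$, which is the zero section of $T^*N$.

(ii) By Wadsley's Theorem, $\Sigma$ is neither stable nor of contact type. By Corollary \ref{oneside}, for every Hamiltonian having $\Sigma$ as a regular level, there are non-closed orbits on levels arbitrarily close to $\Sigma$, on both sides.
\end{remark}

\section{The Closed Case}\label{secclosed}

\begin{theorem}\label{closed}
Let $X$ be a nowhere vanishing symplectic vector field on a closed connected symplectic manifold. If all orbits of $X$ are closed, then their least periods are bounded, and they are the orbits of a symplectic $S^1$-action.
\end{theorem}

\begin{proof}
Let $(W,\omega)$ be the manifold and let $\beta=-i_X\omega$. This closed form has no zero, so the group of its integrals over loops is not trivial. There are two classical cases. If this group is dense in $\R$, then every leaf of $\ker\beta$ is dense in $W$. If it is cyclic, then the leaves are the fibers of a fibration $W\to S^1$.

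In the first case, the non-empty open set $U$ of Section \ref{secW} meets every level. By Proposition \ref{saturated}, $U=W$. By Lemma \ref{good}(2), a level has a period $T$. As this level is dense, $\phi_T=\id$.

In the second case, $\beta$ lifts to the differential of a proper submersion $H\colon\widetilde W\to\R$ on a connected infinite cyclic cover of $W$. The levels of $H$ project diffeomorphically onto the levels in $W$, so all orbits of $H$ are closed. Theorem \ref{band} gives a smooth least period $T(H)$, which is invariant under deck transformations. It descends to a smooth positive function $T$ on $W$ with $dT\wedge\beta=0$. The vector field $TX$ is therefore symplectic, and its flow has period $1$. Finally $\per\leq\max T$.
\end{proof}

\begin{remark}
Theorem \ref{counter} refutes the conjecture for compact energy levels, but it says nothing about levels embedded in the standard $\R^{2n}$, $n\geq3$. Our construction cannot be carried out in $\R^6$, because the Heisenberg manifold has no Lagrangian embedding there, by the theorem of Fukaya and Irie \cite{Irie}. We do not know whether a counterexample exists in $\R^{2n}$.
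\end{remark}

\end{document}
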